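# A short proof of the Coviello–Russo theorem on equations driven by a finite cubic variation process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coviello and Russo proved existence and uniqueness for a scalar equation driven by a finite cubic variation process and a local martingale. We give a short proof that assumes only classical Itô calculus, and we remove their restriction on the initial value. Their proof uses test functions of class $C^{1,2}$, although their definition lists only those of class $C^{1,\infty}$. A separate example shows that the larger class must be part of the definition, since otherwise uniqueness is false.

## 1. The theorem

### Notation

Filtrations satisfy the usual conditions. Processes are continuous, indexed by $[0,1]$, and extended by constants. For $f(t,x)$, primes denote derivatives in $x$. We write $f\in C^{j,k}$ if $f$ has jointly continuous derivatives up to order $j$ in $t$ and up to order $k$ in $x$.

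Put $\Delta U_s=U_{s+\varepsilon}-U_s$. For a family of processes $\Phi=(\Phi^\varepsilon)$, let
$$
⟦\Phi⟧=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\cdot\Phi^\varepsilon_s\,ds
$$
when the limit exists uniformly in probability (ucp). Consider also the masses $\varepsilon^{-1}\int_0^1|\Phi^\varepsilon_s|\,ds$. Call $\Phi$ *negligible* if they tend to $0$ in probability. Call it *tame* if every sequence $\varepsilon_k\to0$ has a subsequence along which they are a.s. bounded. If $\Phi\ge0$ and $⟦\Phi⟧$ exists, then $\Phi$ is tame. Define
$$
[U,W]=⟦\Delta U\,\Delta W⟧,\qquad [U;3]=⟦(\Delta U)^3⟧,\qquad \int U\,d^\circ W=⟦(U+\tfrac12\Delta U)\,\Delta W⟧ .
$$
By a shift of the time variable, the last is equivalently the ucp limit of $\frac1{2\varepsilon}\int_0^\cdot U_s(W_{s+\varepsilon}-W_{s-\varepsilon})\,ds$. A process $U$ has *strong cubic variation* if $[U;3]$ exists and $(\Delta U)^3$ is tame.

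### The equation

Fix a filtration $\mathbb F$ and three adapted processes: a strong cubic variation process $\xi$ with $\xi_0=0$, a local martingale $M$, and a finite variation process $V$. Put $\Gamma=[\xi;3]$. Let $\eta$ be $\mathcal F_0$-measurable and let $\sigma,\beta$ be deterministic. Let $\alpha(t,x,\omega)$ be progressively measurable and a.s. locally bounded in $x$, uniformly in $t$. Consider
$$
d^\circ X=\sigma(t,X)\,\big[d^\circ\xi+\beta(t,X)\,d^\circ M+\alpha(t,X)\,dV\big],\qquad X_0=\eta. \tag{1}
$$
Integrands written without arguments are evaluated at $(s,X_s)$. Following [CR, Definition 4.1 and Remark 4.2.2], $X$ is a *solution* if:

- **(i)** $X_0=\eta$ and $X$ has strong cubic variation;
- **(ii)** $[\beta(\cdot,X),M]$ exists and has finite variation;
- **(iii)** for every $\psi\in C^{1,2}$, the following integrals exist and
$$
\int\psi\,d^\circ X=\int\psi\sigma\,d^\circ\xi+\int\psi\sigma\beta\,d^\circ M+\int\psi\sigma\alpha\,dV-\frac14\int\sigma^2\sigma'\psi'\,d\Gamma .
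$$

The hypotheses are those of [CR].

- **(D)** There is a filtration $\mathbb H\supseteq\mathbb F$ in which $M$ is a semimartingale, and $\xi=R+Q$ with $R,Q$ adapted to $\mathbb H$. The process $R_{\cdot+\varepsilon}$ is $\mathbb H$-adapted for all small $\varepsilon$, and $[Q,Q]$ and $[Q,M]$ exist.
- **(H1)** $\{\sigma\ne0\}=[0,1]\times S$ for an open set $S$.

For each component $I$ of $S$, fix $c_I\in I$ and put $H(t,x)=\int_{c_I}^x dz/\sigma(t,z)$ for $x\in I$.

- **(H2)** For each $t$, $|H(t,x)|\to\infty$ as $x$ tends to either end of $I$.
- **(H3)** $\sigma\in C^{1,2}$, and $\sigma''$ is locally Lipschitz in $x$, uniformly in $t$. For some constant $a_I$, on $[0,1]\times I$,
$$|\partial_t\sigma|\le a_I|\sigma|,\qquad \sigma'^2+|\sigma\sigma''|\le a_I(1+|H|).$$
- **(H4)** $\beta\in C^{0,1}$ is bounded, and $\beta',\alpha$ are locally Lipschitz in $x$, uniformly in $t$. On $[0,1]\times I$, $|\sigma\beta'|+|\alpha|\le a_I(1+|H|)$. The constants for $\alpha$ may depend on $\omega$.

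Let $K(t,\cdot):\mathbb R\to I$ be the inverse of $H(t,\cdot)$ on $I$, and put $\kappa=(\sigma'^2+\sigma\sigma'')/12$.

**Theorem 1.** *Under (D) and (H1)–(H4), equation (1) has a unique $\mathbb F$-adapted solution. On $\{\eta\notin S\}$ it is $X\equiv\eta$. On $\{\eta\in I\}$ it is $X=K(\cdot,Y)$, where $Y$ is the unique adapted solution of the Itô equation*
$$
Y=H(0,\eta)+\xi+\int\beta\,dM+\frac12\int\sigma\beta'\,\big(d[\xi,M]+\beta\,d\langle M\rangle\big)+\int\alpha\,dV+\int\kappa\,d\Gamma+\int\partial_tH\,ds, \tag{2}
$$
*with coefficients evaluated at $(s,K(s,Y_s))$. For uniqueness, (iii) is needed only for $\psi=1$ and for $\psi=\chi/\sigma$ with $\chi\in C_c^\infty(S)$.*

### Previous results and what is new

Theorem 1 is [CR, Theorem 4.9], which additionally assumes that $\eta\in S$ a.s. or that all coefficients are autonomous. That is the only proof in this generality that I know of. Errami and Russo [ER] had treated $\beta=0$ in a smaller class of solutions. Nourdin [N] and Nourdin and Simon [NS] treat fractional Brownian or Hölder drivers without a martingale term. Their solutions have a prescribed form or carry a Lévy area. The book [RV2] presents the underlying calculus.

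We keep the Lamperti transform $H$, which is part of the statement. The proof is simpler in three ways.

1. **The zeros of $\sigma$.** One pathwise Gronwall estimate shows that $\{t:X_t\in I\}$ is open and closed. This rules out entering and leaving $I$ at once. It replaces the stopping, shifting and modification of equations in [CR, 2.12, 2.13, 4.5–4.7], and removes the extra assumption.
2. **Existence.** We apply the same Itô formula to one process in two coordinates and subtract. The chain rule for iterated integrals against $\xi$ [CR, 2.10] is not needed.
3. **Brackets.** Two direct computations replace the results on Itô fields and the Banach–Steinhaus argument [CR, 3.4, 3.9, 3.16, 3.18].

Sections 2 and 3 contain the proof. No result of [CR] or [ER] is assumed.

**The test functions.** Definition 4.1 of [CR] states (iii) for $\psi\in C^{1,\infty}$. Remark 4.2.2 there asserts that (iii) then extends to $C^{1,2}$, and the uniqueness proof relies on this to take $\psi=1/\sigma$. If $\sigma\in C^{1,\infty}$, Theorem 1 covers both readings. For general $\sigma$ the extension must be included in the definition, as above. Section 4, which is not used in the proof, shows that the theorem is otherwise false.

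## 2. Tools

Write $g^\varepsilon\Rightarrow g$ for a.s. uniform convergence to a continuous process $g$. We first recall three elementary facts about regularization (cf. [RV1, RV2]), with proofs.

**(F1) Weights.** *If $\Phi$ is tame and $A=⟦\Phi⟧$ exists, then $A$ has finite variation, and $⟦g^\varepsilon\Phi⟧=\int g\,dA$ whenever $g^\varepsilon\Rightarrow g$.*

Every sequence $\varepsilon_k\to0$ has a subsequence along which, a.s., the measures $\varepsilon^{-1}\Phi^\varepsilon ds$ have bounded total variation and their distribution functions converge uniformly to $A$. On such a path $A$ has finite variation. The formula is clear for a fixed step function, and follows in general by uniform approximation.

In particular, $\int g\,d^\circ A=\int g\,dA$ for every $A$ of finite variation.

**(F2) Locality.** *If $⟦\Phi⟧$ exists, then a.s. it is constant on every interval $[u,v]$ such that $\Phi^\varepsilon=0$ on $[u,v-\varepsilon]$ for all $\varepsilon$.*

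This is clear along a subsequence that converges uniformly a.s. The null set does not depend on the interval.

**(F3) Itô integrals.** *If $N$ is a semimartingale, the $h^\varepsilon$ are adapted, and $h^\varepsilon\Rightarrow h$, then $⟦h^\varepsilon\Delta N⟧=\int h\,dN$.*

Put $\bar h^\varepsilon_r=\varepsilon^{-1}\int_{(r-\varepsilon)^+}^r h^\varepsilon_s\,ds$. Integration by parts gives
$$
\int_0^t\bar h^\varepsilon\,dN=\frac1\varepsilon\int_0^t h^\varepsilon_s\,(N_{(s+\varepsilon)\wedge t}-N_s)\,ds .
$$
Dropping "$\wedge t$" changes the right side by $o(1)$, uniformly in $t$. Almost surely $\bar h^\varepsilon\to h$ boundedly on $(0,1]$, so the left side tends to $\int h\,dN$ ucp.

Since $\Delta N\Delta W=\Delta(NW)-N\Delta W-W\Delta N$, it follows that $[N,W]=\langle N,W\rangle$ for semimartingales. Hence $(\Delta N)^2$ is tame and $(\Delta N)^3$ is negligible. Also,
$$
\int h\,d^\circ N=\int h\,dN+\tfrac12[h,N] \tag{3}
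$$
whenever $h$ is adapted and the bracket exists.

The formulas in the next lemma go back to [ER].

**Lemma 2.** *Let $U$ have strong cubic variation.*

*(a) If $N$ is a semimartingale and $f\in C^{1,1}$, then $f(\cdot,U+N)$ has strong cubic variation, equal to $\int f'(s,U_s+N_s)^3\,d[U;3]$.*

*(b) If $F\in C^{1,1}$ and $F'\in C^{1,2}$, then $\int F'(s,U_s)\,d^\circ U$ exists and, with integrands evaluated at $(s,U_s)$,*
$$
F(\cdot,U)=F(0,U_0)+\int\partial_tF\,ds+\int F'\,d^\circ U-\frac1{12}\int F'''\,d[U;3].
$$

*Proof.* (a) By the mean value theorem, $\Delta f(\cdot,U+N)=g^\varepsilon\Delta U+r$, where $g^\varepsilon\Rightarrow f'(\cdot,U+N)$ and $|r|\le c(\omega)(\varepsilon+|\Delta N|)$. Thus $r^3$ is negligible. By Hölder's inequality, so is $(\Delta f(\cdot,U+N))^3-(g^\varepsilon\Delta U)^3$. Apply (F1).

(b) For $x=U_s$ and $y=U_{s+\varepsilon}$, the trapezoidal rule gives
$$
F(s,y)-F(s,x)=\tfrac12\big(F'(s,x)+F'(s,y)\big)(y-x)-g^\varepsilon_s\,(y-x)^3,
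$$
where $g^\varepsilon_s=\frac12\int_0^1\theta(1-\theta)F'''(s,x+\theta(y-x))\,d\theta$. Note that $g^\varepsilon\Rightarrow\frac1{12}F'''(\cdot,U)$. Replacing $F'(s,y)$ by $F'(s+\varepsilon,y)$ costs $O(\varepsilon|y-x|)=o(\varepsilon)$. Therefore
$$
\Delta F(\cdot,U)=\varepsilon\,\partial_tF(\cdot,U)+\big(F'(\cdot,U)+\tfrac12\Delta F'(\cdot,U)\big)\Delta U-g^\varepsilon(\Delta U)^3+\rho .
$$
The error $\rho$ is uniformly $o(\varepsilon)$ on $[0,1-\varepsilon]$ and $O(\varepsilon)$ on $[1-\varepsilon,1]$, so it is negligible. Apply $⟦\cdot⟧$ and (F1). ∎

The next lemma is the only place where (D) is used. The splitting of the increment is adapted from [CR, Theorem 3.16].

**Lemma 3.** *Let $Y=\xi+N$, with $N$ an $\mathbb H$-semimartingale. Then $[Y,M]=[\xi,M]+\langle N,M\rangle$ exists and has finite variation. Let $W=\int h\,dM+A$, with $h,A$ adapted to $\mathbb H$ and $A$ of finite variation. Then, for $f\in C^{0,1}$,*
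$$
[f(\cdot,Y),W]=\int f'(s,Y_s)\,h_s\,d[Y,M]_s .
$$

*Proof.* Put $U=Q+N$, so that $Y=R+U$. Both $(\Delta U)^2$ and $\Delta U\Delta M$ are tame. Since $\Delta R$ is adapted and $\Delta R\Rightarrow0$, (F3) gives $[R,M]=0$. Thus $[Y,M]=[U,M]$, and the first claim follows from (F1).

By the mean value theorem, $\Delta f(\cdot,Y)=g^\varepsilon\Delta U+r^\varepsilon$, where $g^\varepsilon\Rightarrow f'(\cdot,Y)$ and
$$
r^\varepsilon_s=f\big((s+\varepsilon)\wedge1,\,R_{s+\varepsilon}+U_s\big)-f(s,Y_s).
$$
The process $r^\varepsilon$ is adapted and $r^\varepsilon\Rightarrow0$, so $⟦r^\varepsilon\Delta W⟧=0$ by (F3). Next, expanding the square and using (F1),
$$
⟦(\Delta W-h\Delta M)^2⟧=\langle W\rangle-2\int h\,d\langle W,M\rangle+\int h^2\,d\langle M\rangle=0 .
$$
By Cauchy–Schwarz, $g^\varepsilon\Delta U(\Delta W-h\Delta M)$ is negligible. Hence $[f(\cdot,Y),W]=⟦g^\varepsilon h\,\Delta U\Delta M⟧$, and (F1) finishes the proof. ∎

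For continuous $\mathbb F$-adapted $h$, the integral $\int h\,dM$ is a limit of Riemann sums, so it is the same in $\mathbb F$ and in $\mathbb H$. Brackets and cubic variations of $\mathbb F$-adapted processes are $\mathbb F$-adapted, by the usual conditions.

## 3. Proof of Theorem 1

The events $\{\eta\notin S\}$ and $\{\eta\in I\}$ form a countable $\mathcal F_0$-measurable partition. The hypotheses survive conditioning on each, and (i)–(iii) can be checked on each separately. So we may assume that one of these events has probability one.

On $[0,1]\times I$, $\sigma$ has constant sign and $\partial_tH=-\int_{c_I}^x\partial_t\sigma/\sigma^2\,dz$. By (H3) and the implicit function theorem, $K$ is $C^1$ and
$$
|\partial_tH|\le a_I|H|,\qquad K'=\sigma(t,K),\qquad \partial_tK=-(\sigma\,\partial_tH)(t,K). \tag{4}
$$
Thus differentiation in $y=H(t,x)$ is the operator $L=\sigma\partial_x$.

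### Step 1. The reduced equation

Suppose $\eta\in I$. By (H3), (H4) and (4), the coefficients of (2) are locally Lipschitz and of linear growth in $y$, uniformly in $t$. For the coefficient $\partial_tH$, note that $L\partial_tH=-\partial_t\sigma/\sigma$ is bounded. So (2) has a unique adapted solution, by Itô's classical theorem (recalled in the Appendix).

For an adapted process $X$ satisfying (ii), define the continuous process
$$
G=\xi+\int\beta\,d^\circ M+\int\alpha\,dV+\int\kappa\,d\Gamma .
$$
Let $Y$ be adapted and $X=K(\cdot,Y)$. Then *$Y$ solves (2) if and only if $X$ satisfies (ii) and*
$$
Y=H(0,\eta)+G+\int\partial_tH\,ds. \tag{5}
$$
Indeed, in either case $Y-\xi-\int\beta\,dM$ is adapted and has finite variation. Lemma 3 then gives
$$
[\beta(\cdot,X),M]=\int L\beta\,d[Y,M],\qquad d[Y,M]=d[\xi,M]+\beta\,d\langle M\rangle .
$$
By (3), equations (2) and (5) are therefore the same.

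### Step 2. Existence

If $\eta\notin S$, take $X\equiv\eta$. Every term in (iii) vanishes. Also $[\beta(\cdot,\eta),M]=0$ by (F3), because $\Delta\beta(\cdot,\eta)$ is $\mathcal F_0$-measurable.

If $\eta\in I$, let $Y$ solve (2) and put $X=K(\cdot,Y)$. Step 1 gives (ii). Lemma 2(a) gives (i), with $[Y;3]=\Gamma$ and $d[X;3]=\sigma^3d\Gamma$.

For (iii), take $\psi\in C^{1,2}$ and put $f=\psi\sigma$ and $\Psi(t,x)=\int_0^x\psi(t,z)\,dz$. Apply Lemma 2(b) to both sides of $\Psi(t,X_t)=\Psi(t,K(t,Y_t))$. By (4), after cancelling $\int\partial_t\Psi\,ds$,
$$
\int\psi\,d^\circ X-\frac1{12}\int\sigma^3\psi''\,d\Gamma=\int f\,d^\circ Y-\int f\,\partial_tH\,ds-\frac1{12}\int L^2f\,d\Gamma .
$$
Since $L^2f=\sigma^3\psi''+3\sigma^2\sigma'\psi'+12\kappa f$, this reads
$$
\int\psi\,d^\circ X=\int f\,d^\circ Y-\int f\,(\partial_tH\,ds+\kappa\,d\Gamma)-\frac14\int\sigma^2\sigma'\psi'\,d\Gamma. \tag{6}
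$$
For $W=\int\beta\,d^\circ M$, Lemma 3 and (3) give
$$
\int f\,d^\circ W=\int f\beta\,dM+\frac12\int(f\,L\beta+\beta\,Lf)\,d[Y,M]=\int f\beta\,d^\circ M .
$$
Now substitute (5) into $\int f\,d^\circ Y$. By linearity $\int f\,d^\circ\xi$ exists, and (6) becomes (iii).

### Step 3. Uniqueness

Let $X$ be an adapted solution and $I$ any component of $S$. We claim that a.s., for all $u<v$ with $X([u,v])\subset I$,
$$
H(v,X_v)-H(u,X_u)=G_v-G_u+\int_u^v\partial_tH\,ds. \tag{7}
$$

Take a compact interval $J\subset I$ containing $c_I$, and $\chi\in C_c^\infty(I)$ equal to $1$ near $J$. Put $\psi=\chi/\sigma$, extended by zero, and $\Psi=\int_{c_I}^x\psi\,dz$. Then $\Psi=H$ on $[0,1]\times J$. Write $U\approx W$ if a.s. $U-W$ is constant on every time interval on which $X$ stays in $J$. By Lemma 2(b), (iii) and (F2), we have $\Psi(\cdot,X)\approx\xi+N$, where
$$
N=\int\beta\,d^\circ M+\int\alpha\,dV+\int\partial_t\Psi\,ds-\frac14\int\sigma^2\sigma'\psi'\,d\Gamma-\frac1{12}\int\psi''\,d[X;3].
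$$
By (ii), $N$ is a semimartingale. Taking cubic variations, Lemma 2(a) and (F2) give $\int\psi^3\,d[X;3]\approx\Gamma$. Thus $d[X;3]=\sigma^3d\Gamma$ on the intervals in question. Since
$$
-\tfrac14\sigma^2\sigma'(1/\sigma)'-\tfrac1{12}\sigma^3(1/\sigma)''=\kappa ,
$$
(7) holds on these intervals. Countably many $J$ exhaust $I$, so the claim follows.

Fix a path on which (7) holds for all $I$. Let $T$ be a connected component of the relatively open set $\{t\in[0,1]:X_t\in I\}$, and fix $u\in T$. Apply Gronwall's inequality to (7), forwards and backwards from $u$, using $|\partial_tH|\le a_I|H|$. This gives
$$
|H(t,X_t)|\le m:=\big(|H(u,X_u)|+2\sup|G|\big)\,e^{a_I}\qquad(t\in T).
$$
So $X(T)$ lies in $K([0,1]\times[-m,m])$, a compact subset of $I$. Hence $T$ is also closed, and $T=[0,1]$. *A path that meets $I$ lies in $I$ at all times.*

If $\eta\notin S$, then $X$ never meets $S$. So $\sigma(\cdot,X)\equiv0$, and (iii) with $\psi=1$ gives $X\equiv\eta$.

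If $\eta\in I$, then $X$ stays in $I$, and (7) says that $Y=H(\cdot,X)$ satisfies (5). By Step 1, $Y$ is the unique solution of (2). ∎

## 4. Smooth test functions are not enough

This section only justifies the choice of test functions in (iii).

**Proposition 4.** *Let $\alpha=\beta=0$ and $M=V=0$. There exist a $C^3$ function $\sigma:\mathbb R\to[1,3]$ with bounded derivatives, a deterministic $\frac38$-Hölder path $\xi$, and $\eta\in\mathbb R$, such that two different paths satisfy (i), (ii), and (iii) for all $\psi\in C^{1,\infty}$.*

These data satisfy every hypothesis of [CR, Theorem 4.9], with $R=\xi$, $Q=0$ and $\Gamma=0$. The construction uses the familiar fact from rough path theory that small fast oscillations create area, iterated in the style of Nash's convex integration.

Take
$$
\sigma(x)=2+\sum_{j\ge1}\lambda_j^{-3.1}\sin(\lambda_jx),\qquad\lambda_j=2^{j^2}.
$$
Let $\mathcal B$ be the set of $\psi\in C^{1,\infty}$ with $|\partial_t\psi|\le1$ and $|\partial_x^j\psi|\le1$ for $0\le j\le10$. Write $g=\sigma\psi$. All estimates below are uniform in $\psi\in\mathcal B$ and $t\in[0,1]$.

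The functions $g,\partial_tg,g',g''$ are bounded. Moreover $g'$ is $0.9$-Hölder in $t$. This follows from the Landau–Kolmogorov inequality $\|\phi'\|_\infty\le C\|\phi\|_\infty^{0.9}\|\phi^{(10)}\|_\infty^{0.1}$ on $\mathbb R$, applied to $\phi=\psi(t,\cdot)-\psi(s,\cdot)$.

Put $D_\varepsilon z(s)=(z_{s+\varepsilon}-z_{s-\varepsilon})/(2\varepsilon)$ and $D_0z=\dot z$. For paths $x,z$ define
$$
e_\varepsilon(x,z)=\sup_{\psi\in\mathcal B,\ t\le1}\Big|\int_0^tg(s,x_s)\,D_\varepsilon z(s)\,ds\Big| .
$$
If $z\in C^1[0,1]$, then $e_\varepsilon(x,z)\to e_0(x,z)$ as $\varepsilon\to0$.

**Lemma 5.** *Let $x,z\in C^1[0,1]$ and $\delta>0$. There are $\hat x,\hat z\in C^1[0,1]$, within $\delta$ of $x,z$ in the $\frac38$-Hölder norm, such that $\hat z=z$ at $0$ and $1$, and*
$$
e_0(\hat x,\hat z)\le\delta,\qquad e_\varepsilon(\hat x,\hat z)\le e_\varepsilon(x,z)+e_0(x,z)+\delta\quad\text{for all }\varepsilon>0 .
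$$

*Proof.* **A kernel that recovers $\psi$ from $g'$.** Let $p(u)=\cos2\pi u$, and let $\Pi$ be the orthogonal projection of $L^2(\mathbb R/\mathbb Z)$ onto $\{1,p,p^2\}^\perp$. Put $h=1/\lambda_n$ and
$$
F_y=\Pi\,\sigma'(y+hp)=\sum_j\lambda_j^{-2.1}\,\Pi\cos(\lambda_jy+\lambda_jhp).
$$
The norm $\|\Pi\cos(\varphi+p)\|_2$ is continuous and periodic in $\varphi$. It never vanishes, because $v\mapsto\cos(\varphi+v)$ is not a polynomial on $[-1,1]$. So the term $j=n$ has norm at least $c_0h^{2.1}$, with $c_0>0$ independent of $y$ and $n$.

By Taylor's formula, the terms $j<n$ contribute at most $\sum_{j<n}\lambda_j^{0.9}h^3=o(h^{2.1})$. The terms $j>n$ contribute at most $\sum_{j>n}\lambda_j^{-2.1}=o(h^{2.1})$. Hence, for large $n$, the function $k_y=F_y/\|F_y\|_2^2$ satisfies $\|k_y\|_2=O(h^{-2.1})$, uniformly in $y$.

Since $\sigma$ has three bounded derivatives,
$$
g'(t,y+v)-\psi(t,y)\sigma'(y+v)=\big(\psi(t,y+v)-\psi(t,y)\big)\sigma'(y+v)+(\sigma\psi')(t,y+v)
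$$
is a quadratic polynomial in $v$ plus $O(|v|^3)$. Therefore
$$
\int_0^1g'(t,y+hp(u))\,k_y(u)\,du=\psi(t,y)+O(h^{0.9}). \tag{8}
$$

**A first oscillation.** Let $\tau=1/\lceil h^{-5/2}\rceil$ and $t_j=j\tau$. Set
$$
\tilde x_s=x_s+h\,p(s/\tau),\qquad c(s)=-\sigma(x_{t_j})\,\dot z_{t_j}\,k_{x_{t_j}}(s/\tau)\quad\text{for }s\in[t_j,t_{j+1}).
$$
The Hölder norm of $\tilde x-x$ is $O(h\tau^{-3/8})=O(h^{1/16})$. The integral of $|c|$ over one cell $[t_j,t_{j+1})$ is $O(\tau h^{-2.1})=O(h^{0.4})$.

On that cell, $g'(s,\tilde x_s)$ differs from $g'(t_j,x_{t_j}+hp(s/\tau))$ by $O(\tau^{0.9})$, and $\tau^{0.9}h^{-2.1}=O(h^{0.15})$. So (8) gives
$$
\int_{t_j}^{t_{j+1}}g'(s,\tilde x_s)\,c(s)\,ds=-\tau\,g(t_j,x_{t_j})\,\dot z_{t_j}+O(\tau h^{0.15}).
$$
Sum over the complete cells in $[0,t]$. The main terms form a Riemann sum, and the incomplete cell contributes $O(h^{0.4})$. Hence, for large $n$,
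$$
\sup_{\psi,t}\Big|\int_0^tg'(s,\tilde x_s)\,c(s)\,ds+\int_0^tg(s,x_s)\,\dot z_s\,ds\Big|<\frac\delta3 . \tag{9}
$$
Fix $n$ so large that, in addition, $\tilde x$ is within $\delta/2$ of $x$ in Hölder norm and $|g(s,\tilde x_s)-g(s,x_s)|\,\|\dot z\|_\infty\le\delta/3$. By $L^1$ approximation, we may replace $c$ by a function in $C_c^\infty(0,1)$ and keep (9).

**A second, faster oscillation.** Put
$$
\hat x_s=\tilde x_s+\mu^{-1/2}\cos\mu s,\qquad\hat z_s=z_s+2\mu^{-1/2}c(s)\sin\mu s .
$$
These perturbations have Hölder norm $O(\mu^{-1/8})$ as $\mu\to\infty$. Let $\theta=\sin(\mu\varepsilon)/(\mu\varepsilon)$, with $\theta=1$ if $\varepsilon=0$. Uniformly in $\varepsilon\ge0$,
$$
\begin{aligned}
D_\varepsilon(\hat z-z)(s)&=2\theta\mu^{1/2}c(s)\cos\mu s+O(\mu^{-1/2}),\\
g(s,\hat x_s)&=g(s,\tilde x_s)+\mu^{-1/2}g'(s,\tilde x_s)\cos\mu s+O(\mu^{-1}).
\end{aligned}
$$
Multiply these and integrate. Integration by parts gives $\int_0^tg(s,\tilde x_s)c(s)\cos\mu s\,ds=O(\mu^{-1})$. The functions $g'(\cdot,\tilde x)c$ are bounded and equicontinuous, so against them $2\cos^2\mu s$ averages to $1$. Thus, uniformly in $\varepsilon\ge0$,
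$$
\int_0^tg(s,\hat x_s)\,D_\varepsilon(\hat z-z)\,ds=\theta\int_0^tg'(s,\tilde x_s)\,c(s)\,ds+o(1).
$$
Using (9) and $|D_\varepsilon z|\le\|\dot z\|_\infty$, we obtain for large $\mu$ and all $\varepsilon\ge0$
$$
\Big|\int_0^tg(s,\hat x_s)D_\varepsilon\hat z\,ds-\int_0^tg(s,x_s)D_\varepsilon z\,ds+\theta\int_0^tg(s,x_s)\dot z_s\,ds\Big|\le\delta .
$$
For $\varepsilon=0$ the last two integrals cancel. For $\varepsilon>0$ use $|\theta|\le1$. ∎

*Proof of Proposition 4.* Start from $x^0_t=0$ and $z^0_t=t$. Obtain $(x^k,z^k)$ from $(x^{k-1},z^{k-1})$ by Lemma 5 with $\delta=2^{-k}$. The sequence converges in Hölder norm to a pair $(X,Z)$ with $Z_0=0$ and $Z_1=1$.

For fixed $\varepsilon>0$, $e_\varepsilon$ is continuous under uniform convergence. Summing the bounds of Lemma 5 gives
$$
e_\varepsilon(X,Z)\le e_\varepsilon(x^k,z^k)+3\cdot2^{-k}\qquad(k\ge1).
$$
Let $\varepsilon\to0$ and then $k\to\infty$ to get $e_\varepsilon(X,Z)\to0$. For $x$ in the bounded range of $X$, every $\psi\in C^{1,\infty}$ agrees with a multiple of an element of $\mathcal B$. Hence
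$$
\int\psi\sigma\,d^\circ Z=0\qquad\text{for all }\psi\in C^{1,\infty}. \tag{10}
$$

Put $\eta=X_0$ and $\xi=H(X)-H(\eta)-Z$. Both $\xi$ and $\xi+Z$ are $\frac38$-Hölder, so they have strong cubic variation zero. By Theorem 1, $X$ solves the equation driven by $\xi+Z$. By (10), it also satisfies (iii) with driver $\xi$, for all $\psi\in C^{1,\infty}$. But the solution that Theorem 1 gives for the driver $\xi$ is $K(H(X)-Z)$, which differs from $X$ at time $1$. ∎

## Appendix. Itô's theorem in the form used

Step 1 uses the following classical result, as does [CR]. We recall the proof because the constants may be random.

*Let $U$ be adapted, and let $A^1,\dots,A^m$ be adapted with finite variation. Let $b_0,\dots,b_m$ be progressively measurable fields that a.s. are locally Lipschitz and of linear growth in $y$, uniformly in $t$. Then*
$$
Y=U+\int b_0(s,Y_s)\,dM+\sum_i\int b_i(s,Y_s)\,dA^i
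$$
*has a unique adapted solution.*

*Proof.* Passing to $Y-U$, assume $U=0$. For a progressively measurable $\ell\ge0$ with a.s. bounded paths, put $\Lambda^\ell=\int\ell^2\,d\langle M\rangle+\sum_i\int\ell\,|dA^i|$.

Truncate the argument $y$ to $[-n,n]$. Let $\ell_s$ be the largest of the sup norms and Lipschitz constants of the truncated $b_i(s,\cdot)$. Consider the successive stopping times at which $\Lambda^\ell$ has grown by $1/16$; a.s. there are finitely many. Between two of them, Doob's inequality makes the Picard map a contraction for the norm $\|\sup|\cdot|\|_{L^2}$, with ratio at most $\frac12+\frac1{16}$. This gives existence and uniqueness up to the first time $\tau_n$ at which $|Y|=n$.

Now take $\ell_s=\max_i\sup_y|b_i(s,y)|/(1+|y|)$. By Itô's formula, up to $\tau_n$ the process $\log(1+Y^2)$ is at most a local martingale starting at $0$ plus $C\Lambda^\ell$, with $C$ an absolute constant. Stopping when $\Lambda^\ell$ reaches $k$ gives
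$$
P(\tau_n\le1)\le\frac{Ck}{\log(1+n^2)}+P(\Lambda^\ell_1\ge k).
$$
Letting $n\to\infty$ and then $k\to\infty$ rules out explosion. ∎
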